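\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\Tb}{\overline{\mathcal T}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}

\title[Regularity of harmonic maps into Teichm\"uller space]{A Short Proof of the Regularity of Harmonic Maps into Teichm\"uller Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Y.~Sun's theorem that a harmonic map from a Riemannian domain to the Weil--Petersson completion of Teichm\"uller space has its image in a single stratum. A frequency estimate for smooth harmonic maps shows that the preimage of the thin part has polynomially small volume. A De Giorgi iteration then places the image, locally, in a compact subset of a stratum. The proof uses no tangent maps, no model space, and no earlier result on the singular set.
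\end{abstract}

\maketitle

\section{Introduction}

The Weil--Petersson metric on Teichm\"uller space $\T$ is K\"ahler, negatively curved and incomplete. Its completion $\Tb$ is obtained by adding strata of nodal surfaces \cite{Ma}, and it is an NPC, or CAT(0), space \cite{DW,W2,Y2}. The theory of Gromov--Schoen \cite{GS} and Korevaar--Schoen \cite{KS} therefore provides Lipschitz harmonic maps into $\Tb$. To apply Bochner formulas to such a map, one has to know how it meets the strata.

An open geodesic segment in $\Tb$ stays in one stratum \cite{DW,W2,Y2}. Yamada \cite{Y1} stated the analogue for harmonic maps whose Fenchel--Nielsen coordinates are locally bounded, and pointed out that finite energy does not bound the twist angles. In their proof of the holomorphic rigidity of Teichm\"uller space, Daskalopoulos and Mese \cite{DM2} showed that any harmonic map into $\Tb$ locally stays in one stratum away from a closed set of codimension at least two. Sun \cite{Su} proved that this set is empty. The purpose of this paper is to give a simpler proof of Sun's result, which is the following.

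\begin{theorem}[{\cite[Theorem 1.1]{Su}}]\label{main}
Suppose that $u:\Omega\to\Tb$ is a harmonic map on a Riemannian domain. If $u(\Omega)$ meets a stratum $\T'$ of $\Tb$, then $u(\Omega)\subset\T'$.
\end{theorem}

We deduce it from a local statement, in which $\ell_\alpha$ denotes the geodesic-length function of a simple closed curve $\alpha$.

\begin{theorem}\label{local}
Let $u:\Omega\to\Tb$ be harmonic and let $x_0\in\Omega$. Suppose that none of the functions $\ell_\alpha\circ u$ vanishes identically in a neighborhood of $x_0$. Then $u$ maps a neighborhood of $x_0$ into $\T$.
\end{theorem}

The proof in \cite{Su} splits $u$ into a regular and a singular component, analyzes the tangent maps of the singular component, and treats two cases according to which component dominates. It rests on the $C^1$ product asymptotics of \cite{DM1}, and on the asymptotically harmonic maps and the monotonicity formula for the singular component developed in \cite{DM2}. None of this is needed here. We use only the basic theory of \cite{KS} and the facts about Weil--Petersson geometry listed in section~\ref{prelim}, chiefly Wolpert's formula for the Hessian of $\ell_\alpha$.

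\subsection{Outline of this paper}
In section~\ref{prelim}, we state the results that we quote and observe that $u$ is locally a uniform limit of smooth harmonic maps into $\T$. Thus we never have to differentiate near a singular point.

Section~\ref{length} treats one curve $\alpha$ at a time. For the smooth approximations, Wolpert's formula yields an almost divergence-free stress tensor attached to $\alpha$. Its error is bounded by $\ell_\alpha$, however large the other components of the map are. This gives a doubling inequality for $\ell_\alpha\circ u$, and hence a power bound for the volume of $\{\ell_\alpha\circ u<\delta\}$.

In section~\ref{final}, we exhaust $\T$ by compact convex sets $K_t$. The functions $d^2(u,K_t)$ are subharmonic, and a small increase in $t$ confines their support to the preimage of the thin part. Iterating, we find that $d(u,K_t)$ vanishes near $x_0$ for some finite $t$. This proves Theorem~\ref{local}, and Theorem~\ref{main} follows because the strata are products.

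\subsection{Main Concepts}
The argument combines three known techniques.
\begin{itemize}
\item \emph{The frequency function} is due to Almgren \cite{Al} and was introduced for NPC targets in \cite{GS}. Our frequency for a single curve plays the role of the order of the singular component in \cite{DM2}. The passage from frequency to doubling and then to sublevel sets follows Garofalo--Lin \cite{GL} and the theory of $A_\infty$ weights \cite{CF}.
\item \emph{Harmonic replacement} after projection to a convex set comes from \cite{GS}. The idea of playing the subharmonic distance to a convex set against the small measure of its support appears there and is central to \cite{Su}. In those papers it is iterated on shrinking balls, guided by a tangent map.
\item \emph{De Giorgi iteration} \cite{DG} lets us work instead on a ball of fixed size, while the convex set grows.
\end{itemize}

\section{Preliminaries}\label{prelim}

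Let $\T=\T(S)$, where $S$ is a connected oriented surface of finite type and $\dim\T>0$. A \emph{curve} is the isotopy class of an essential, nonperipheral simple closed curve on $S$. A \emph{Riemannian domain} $(\Omega,g)$ is a connected open subset of a smooth Riemannian manifold of dimension $n\ge1$. We write $B_r(x)$ for its geodesic balls and $|\cdot|$ for volume.

\subsection{The Weil--Petersson Completion}\label{strata}
The following facts are in \cite{Ma,DW,W2,Y2}. The space $(\Tb,d)$ is complete and NPC, and $\T$ is an open, dense and convex subset. Each $\ell_\alpha$ extends to a continuous function $\Tb\to[0,\infty]$. The strata are the sets
\[
\T(\sigma)=\{X\in\Tb:\ \ell_\alpha(X)=0\text{ if and only if }\alpha\in\sigma\},
\]
where $\sigma$ is a finite, possibly empty, set of disjoint curves. At a point of $\T(\sigma)$, the lengths of the curves not in $\sigma$ have a positive lower bound.

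The closure of $\T(\sigma)$ is the set where $\ell_\alpha=0$ for all $\alpha\in\sigma$. It is isometric to the metric product $\prod_i\Tb(S_i)$, where the $S_i$ are the components of $S\setminus\sigma$ other than pairs of pants. This isometry preserves the lengths of the curves in each $S_i$ and takes $\T(\sigma)$ to $\prod_i\T(S_i)$.

\subsection{Geodesic-Length Functions}
Let $J$ be the complex structure of $\T$, which is parallel. Write $\ell=\ell_\alpha$ and $\lambda=\grad\ell^{1/2}$. Wolpert \cite[\S1.2 and \S3]{W3} proved that on $\{\ell\le1\}\subset\T$,
\[
\|\lambda\|^2=\tfrac1{2\pi}+O(\ell^3),\qquad
0\le 2\ell\Hess\ell-(d\ell)^2-3(d\ell\circ J)^2\le C\ell^3\langle\cdot,\cdot\rangle,
\]
with constants independent of $\alpha$. After division by $4\ell^{3/2}$, the second statement reads
\begin{equation}\label{hess}
\nabla_U\lambda=3\ell^{-1/2}\langle J\lambda,U\rangle J\lambda+PU,\qquad 0\le P\le C\ell^{3/2},
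\end{equation}
where $P$ is a symmetric endomorphism. By the first statement, the functions $\min\{1,\ell_\alpha^{1/2}\}$ are Lipschitz on $\Tb$ with a common constant. Hence
\[
s:=\inf_\alpha\,\min\{1,\ell_\alpha^{1/2}\}
\]
is Lipschitz on $\Tb$. Note that $\T=\{s>0\}$.

\subsection{A Convex Exhaustion}
Fix curves $\beta_1,\dots,\beta_m$ that fill $S$. Their total length is proper \cite{Ke} and convex \cite{W1} on $\T$. Thus, with $f=\log\sum_i\ell_{\beta_i}$, the sets
\[
K_t:=\{X\in\T: f(X)\le t\}
\]
are compact and convex, and they increase to $\T$. We consider only those $t$ for which $K_t\ne\emptyset$.

For a tangent vector represented by a harmonic Beltrami differential $\mu$, and for any curve $\beta$,
\[
|d\ell_\beta(\mu)|\le2\ell_\beta\|\mu\|_\infty
\quad\text{and}\quad
\|\mu\|_\infty\le Cs^{-1}\|\mu\|_{WP}.
\]
The first inequality follows from Gardiner's formula $d\ell_\beta(\mu)=\frac2\pi\operatorname{Re}\int\mu\,\Theta_\beta$, since $\int|\Theta_\beta|\le\pi\ell_\beta$ (cf.\ \cite[\S2.3]{W3}). The second is \cite[Corollary 11]{W4} for small $s$ and follows from compactness of the thick part of moduli space otherwise; see \cite[\S3.3]{BW} for an explicit constant. Together they give
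\begin{equation}\label{gradf}
\|\grad f\|\le C/s\quad\text{on }\T.
\end{equation}

\begin{lemma}\label{absorb}
There are $C_0,\delta_*>0$ with the following property. If $0<\delta\le\delta_*$ and $X\in\Tb$ satisfies $s(X)\ge\delta$ and $d(X,K_t)\le\delta^2$, then $X\in K_{t+C_0\delta}$.
\end{lemma}

\begin{proof}
The geodesic from $X$ to the nearest point of $K_t$ has length at most $\delta^2$. Along it, $s\ge\delta-C\delta^2\ge\delta/2$ if $\delta_*$ is small. So it lies in $\T$, and by \eqref{gradf} the function $f$ varies along it by at most $2C\delta$.
\end{proof}

\subsection{Harmonic Maps and Smooth Approximation}
A map into an NPC space is \emph{harmonic} if it is continuous and locally minimizes the Korevaar--Schoen energy. We use three results of \cite{KS} for maps from a Lipschitz Riemannian domain to a complete NPC space.
\begin{itemize}
\item[(H1)] Among the finite energy maps with the trace of a given finite energy map, there is a unique minimizer \cite[Theorem 2.2]{KS}.
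\item[(H2)] A minimizer is Lipschitz on each compact interior set, with a constant depending only on that set, the domain and a bound for the energy \cite[Theorem 2.4.6]{KS}.
\item[(H3)] If $u$ and $v$ are minimizers, then $d^2(u,v)$ is weakly subharmonic \cite[\S2.4]{KS}.
\end{itemize}
We also use the mean value inequality: if $\varphi\ge0$ is continuous and subharmonic, then
\begin{equation}\label{mv}
\varphi(x)\le Cr^{-n}\int_{B_r(x)}\varphi,
\end{equation}
uniformly for $x$ in a compact set and small $r$.

Let $u:\Omega\to\Tb$ be harmonic. Call a geodesic ball \emph{small} if its radius is less than the injectivity radius at its center and its closure lies in an open ball on which $u$ minimizes energy.

\begin{lemma}\label{approx}
Let $B$ be a small ball.
\begin{itemize}
\item[(a)] $\sup_B d(u,K_t)\to0$ as $t\to\infty$.
\item[(b)] There are smooth harmonic maps $v_t:B\to\T$ that converge uniformly to $u$ as $t\to\infty$ and are uniformly Lipschitz on compact subsets of $B$.
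\item[(c)] The function $d^2(u,K_t)$ is subharmonic.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\T$ is dense, $d(\cdot,K_t)$ decreases pointwise to $0$. Dini's theorem on the compact set $u(\overline B)$ gives (a).

The nearest point projection $\pi_t:\Tb\to K_t$ is $1$-Lipschitz. Let $v_t:B\to\Tb$ be the minimizer with the trace of $\pi_t\circ u$. Its energy is at most that of $u$, so (H2) gives the Lipschitz bounds. The map $\pi_t\circ v_t$ is a minimizer with the same trace, so $v_t=\pi_t\circ v_t$ by (H1). Thus $v_t$ is a locally Lipschitz minimizer with values in the Riemannian manifold $\T$, and it is smooth by elliptic regularity.

Let $h$ be the harmonic function on $B$ equal to $d^2(u,K_t)$ on $\partial B$. By (H3) and the maximum principle,
\[
d^2(u,K_t)\le d^2(u,v_t)\le h\quad\text{in }B.
\]
The second inequality and (a) show that $v_t\to u$ uniformly, which proves (b). The inequality $d^2(u,K_t)\le h$ holds for every small ball, which proves (c).
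\end{proof}

\section{Geodesic Lengths along a Harmonic Map}\label{length}

In this section, we show that a length function cannot be small on a large set unless it vanishes identically.

\begin{theorem}\label{sublevel}
Let $u:\Omega\to\Tb$ be harmonic and let $w=\ell_\alpha\circ u$. Suppose that $w(x_0)=0$ and that $w$ does not vanish identically in any neighborhood of $x_0$. Then there are a neighborhood $Q_0$ of $x_0$ and constants $C,\gamma>0$ such that
\[
|Q_0\cap\{w<\delta\}|\le C\delta^\gamma\quad\text{for all }\delta>0.
\]
\end{theorem}

Choose $R\in(0,1)$ so that $B_{4R}(x_0)$ is a small ball on which $w\le\frac12$, and so that the injectivity radius exceeds $3R$ on $B_R(x_0)$. Let $v=v_t$ be given by Lemma~\ref{approx} on $B_{4R}(x_0)$, and put
\[
\rho=\ell_\alpha^{1/2}\circ v.
\]
Then $\rho^2\to w$ uniformly as $t\to\infty$. For all large $t$, we therefore have
\begin{equation}\label{bounds}
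0<\rho\le1\ \text{ and }\ |dv|\le C\ \text{ on }B_{3R}(x_0),\qquad \int_{B_R(x_0)}\rho^2\ge\frac1C.
\end{equation}
Here and below, $C$ and the constants in $O(\cdot)$ may depend on $u$, $\alpha$, $x_0$ and $R$. They do not depend on $t$, or on the centers and radii of the balls that we consider.

On $B_{3R}(x_0)$, define two $1$-forms, an energy density and a stress tensor by
\begin{gather*}
a=\langle\lambda,dv\rangle=d\rho,\qquad b=\langle J\lambda,dv\rangle,\\
e=|a|^2+|b|^2,\qquad T=a\otimes a+b\otimes b-\tfrac12e\,g.
\end{gather*}
Since $\lambda$ and $dv$ are bounded, $e\le C$.

\begin{lemma}\label{stress}
We have $3|b|^2\le\rho\Delta\rho\le3|b|^2+C\rho^2$ and $|\dv T|\le C\rho^2$.
\end{lemma}

\begin{proof}
In an orthonormal frame, write $v_i$ and $v_{ij}$ for the components of $dv$ and $\nabla dv$. Then $v_{ij}=v_{ji}$ and $\sum_iv_{ii}=0$. By \eqref{hess} and $\nabla J=0$,
\begin{align*}
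\nabla_ia_j&=3\rho^{-1}b_ib_j+\langle Pv_i,v_j\rangle+\langle\lambda,v_{ij}\rangle,\\
\nabla_ib_j&=-3\rho^{-1}b_ia_j+\langle JPv_i,v_j\rangle+\langle J\lambda,v_{ij}\rangle.
\end{align*}
The terms containing $P$ are $O(\rho^3)$, and $P\ge0$. The trace of the first line gives the bounds for $\rho\Delta\rho$, and more precisely $\dv a=3\rho^{-1}|b|^2+O(\rho^3)$. The second line gives
\begin{align*}
\dv b&=-3\rho^{-1}\langle a,b\rangle+O(\rho^3),\\
\nabla_ib_j-\nabla_jb_i&=3\rho^{-1}(a_ib_j-a_jb_i)+O(\rho^3).
\end{align*}
Since $a$ is closed,
\begin{align*}
(\dv T)_j&=(\dv a)\,a_j+(\dv b)\,b_j+\sum_ib_i(\nabla_ib_j-\nabla_jb_i)\\
&=3\rho^{-1}\Big(|b|^2a_j-\langle a,b\rangle b_j+\langle a,b\rangle b_j-|b|^2a_j\Big)+O(\rho^3).
\end{align*}
The expression in parentheses is zero.
\end{proof}

\begin{lemma}\label{doubling}
The function $w$ is subharmonic on $B_{3R}(x_0)$, and
\[
\int_{B_{2r}(x)}w\le C\int_{B_r(x)}w\qquad\text{for }x\in B_R(x_0),\ 0<r\le R.
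\]
\end{lemma}

\begin{proof}
Both assertions pass to uniform limits, so it suffices to prove them for $\rho^2$. The first follows from Lemma~\ref{stress}. For the second, write $B_r=B_r(x)$, and for $0<r\le2R$ set
\[
I(r)=\int_{\partial B_r}\rho^2,\qquad E(r)=\int_{B_r}e,\qquad N(r)=\frac{rE(r)}{I(r)},
\]
\[
D(r)=\int_{\partial B_r}\rho\,\partial_r\rho=\int_{B_r}\big(|a|^2+\rho\Delta\rho\big).
\]
Since $\Delta r=(n-1)/r+O(r)$,
\begin{equation}\label{Iprime}
I'=\frac{n-1}{r}I+2D+O(r)I.
\end{equation}
As $D\ge0$, we get $I'\ge-CI$, and hence
\begin{equation}\label{solid}
\int_{B_r}\rho^2\le CrI(r).
\end{equation}
Lemma~\ref{stress} now gives
\begin{equation}\label{DE}
E\le D\le3E+CrI.
\end{equation}

Apply the divergence theorem on $B_r$ to the $1$-form $T(Z,\cdot)$, where $Z=r\partial_r$. We have $\nabla Z=\mathrm{Id}+O(r^2)$ and $\operatorname{tr}T=(1-\frac n2)e$. Using Lemma~\ref{stress} and \eqref{solid}, we obtain
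\[
r\int_{\partial B_r}\big(a(\partial_r)^2+b(\partial_r)^2\big)-\frac r2E'=\Big(1-\frac n2\Big)E+O(r^2)(E+I).
\]
By the Cauchy--Schwarz inequality, $\int_{\partial B_r}a(\partial_r)^2\ge D^2/I$. Therefore
\[
E'\ge\frac{n-2}{r}E+\frac{2D^2}{I}-Cr(E+I).
\]
Combining this with \eqref{Iprime} and $D\ge E$,
\[
N'=\frac EI+\frac{rE'}{I}-\frac{rEI'}{I^2}\ge\frac{2rD(D-E)}{I^2}-C(N+1)\ge-C(N+1).
\]

Since $B_R(x_0)\subset B_{2R}(x)$, the bounds \eqref{bounds} and \eqref{solid} give $I(2R)\ge1/C$, and so $N(2R)\le C$. The last inequality then shows that $N\le C$ on $(0,2R]$. By \eqref{Iprime} and \eqref{DE}, $I'/I\le C/r$. Thus $I(2r)\le CI(r)$ for $r\le R$, and integration in $r$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sublevel}]
In normal coordinates at $x_0$, let $Q_0$ be a sufficiently small closed cube centered at $x_0$. Let $Q\ne Q_0$ be a closed dyadic subcube with center $x$, side $h$ and parent $\widehat Q$. For a fixed $\kappa>1$ we have $\kappa h\le R$, $B_{h/\kappa}(x)\subset Q$, and $B_h(y)\subset B_{\kappa h}(x)$ for all $y\in\widehat Q$. By \eqref{mv} and a bounded number of applications of Lemma~\ref{doubling},
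\begin{equation}\label{RH}
\max_{\widehat Q}w\le Ch^{-n}\int_{B_{\kappa h}(x)}w\le\frac{A}{|Q|}\int_Qw,
\end{equation}
where $A\ge1$ does not depend on $Q$. Put $\theta=1/(2A)$.

By hypothesis, $\max_{Q_0}w>0$. Let $0<\delta\le\max_{Q_0}w$. Since $w$ is continuous, $Q_0\cap\{w<\delta\}$ is the union of the maximal dyadic cubes $Q$ on which $w<\delta$. These cubes have disjoint interiors, and none is $Q_0$. Each satisfies $\max_{\widehat Q}w\ge\delta$, so \eqref{RH} gives
\[
2\theta\delta\,|Q|\le\int_Qw\le\theta\delta\,|Q|+\delta\,|Q\cap\{w\ge\theta\delta\}|.
\]
Hence $|Q\cap\{w<\theta\delta\}|\le(1-\theta)|Q|$. Summing over these cubes,
\[
|Q_0\cap\{w<\theta\delta\}|\le(1-\theta)\,|Q_0\cap\{w<\delta\}|.
\]
Iteration proves the theorem with $\gamma=\log(1-\theta)/\log\theta$.
\end{proof}

\section{Harmonic Maps into $\Tb$}\label{final}

We first prove the local statement and then apply it to the factors of a stratum.

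\subsection{Proof of Theorem~\ref{local}}
Let $\T(\sigma)$ be the stratum containing $u(x_0)$. The lengths of the curves not in $\sigma$ have a positive lower bound at $u(x_0)$. By the common Lipschitz bound for the functions $\min\{1,\ell_\alpha^{1/2}\}$, they have one near $u(x_0)$ as well. Theorem~\ref{sublevel} applies to each of the finitely many curves in $\sigma$. Hence there are a small ball $B_R=B_R(x_0)$ and constants $C,\gamma>0$ such that, for all small $\delta>0$,
\begin{equation}\label{thin}
|B_R\cap\{s\circ u<\delta\}|\le C\delta^\gamma.
\end{equation}

For $0<r\le R$, define
\[
M(t,r)=\sup_{B_r(x_0)}d(u,K_t).
\]
Let $C_0$ be as in Lemma~\ref{absorb}, and write $h(\delta)=\delta^{\gamma/(2n)}$. We claim that if $\delta$ is small enough, independently of $t$ and $r$, and if $h(\delta)<r\le R$, then
\begin{equation}\label{step}
M(t,r)\le\delta^2\quad\Longrightarrow\quad M\big(t+C_0\delta,\;r-h(\delta)\big)\le(\delta/2)^2.
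\end{equation}
Indeed, the function $\varphi=d^2(u,K_{t+C_0\delta})$ is subharmonic by Lemma~\ref{approx}(c). On $B_r(x_0)$ it is at most $\delta^4$, and by Lemma~\ref{absorb} it vanishes wherever $s\circ u\ge\delta$. For $x\in B_{r-h(\delta)}(x_0)$, the inequalities \eqref{mv} and \eqref{thin} give
\[
\varphi(x)\le Ch(\delta)^{-n}\,\delta^4\,\delta^\gamma=C\delta^{4+\gamma/2}.
\]
This is at most $\delta^4/16$ for small $\delta$, which proves the claim.

Put $\delta_k=2^{-k}\delta_0$, with $\delta_0$ so small that \eqref{step} applies to all $\delta\le\delta_0$ and $\sum_{k\ge0}h(\delta_k)\le R/2$. By Lemma~\ref{approx}(a), there is $t_0$ with $M(t_0,R)\le\delta_0^2$. Define
\[
r_0=R,\qquad r_{k+1}=r_k-h(\delta_k),\qquad t_{k+1}=t_k+C_0\delta_k.
\]
By induction, \eqref{step} gives $M(t_k,r_k)\le\delta_k^2$ for every $k$. Since $r_k\ge R/2$ and $t_k\le t_\infty:=t_0+2C_0\delta_0$, we conclude that $M(t_\infty,R/2)=0$. That is,
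\[
u\big(B_{R/2}(x_0)\big)\subset K_{t_\infty}\subset\T.\tag*{\qed}
\]

\subsection{Proof of Theorem~\ref{main}}
Fix $x_0\in\Omega$, and let $\sigma$ be the set of curves $\alpha$ such that $\ell_\alpha\circ u$ vanishes identically in some neighborhood of $x_0$. These curves are all pinched at $u(x_0)$, so they are disjoint and finite in number. Hence $u$ maps a ball about $x_0$ into the closure of $\T(\sigma)$, which is the product $\prod_i\Tb(S_i)$ of section~\ref{strata}.

The energy of a map into a metric product is the sum of the energies of its components, so each component $u_i$ of $u$ is harmonic on this ball. By the choice of $\sigma$, no curve in $S_i$ has identically zero length near $x_0$. Theorem~\ref{local}, applied to $S_i$, shows that $u_i$ maps a neighborhood of $x_0$ into $\T(S_i)$. Therefore $u$ maps a neighborhood of $x_0$ into $\T(\sigma)$. This also holds when the product is empty, since $\T(\sigma)$ is then a point.

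It follows that the preimage of every stratum is open. These preimages partition the connected set $\Omega$, so only one of them is nonempty. \qed

\medskip
In particular, $u$ is a locally Lipschitz minimizer with values in the Riemannian manifold $\T'$, and so it is smooth. For $\T'=\T$, this recovers \cite[Theorem 1.2]{Su}.

\end{document}
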